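# Optimal regularity of radial solutions of degenerate fully nonlinear equations, by shooting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birindelli and Demengel proved that radial viscosity solutions of fully nonlinear equations that degenerate like $|\nabla u|^\alpha$ are $C^1$. When $N\le 3$ or the operator is convex or concave, they proved that these solutions are $C^{1,1/(1+\alpha)}$, and $C^2$ away from critical points. We give a short proof that uses only calculus and the Picard–Lindelöf theorem for one scalar equation. It works in every dimension, needs no convexity, and gives an explicit estimate in a ball.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be an annulus $\{R_0<|x|<R\}$ with $0<R_0<R<\infty$, or a ball $\{|x|<R\}$, in which case we put $R_0=0$. Let $I=(R_0,R)$. For a radial function we write $u(x)=u(r)$, where $r=|x|$. We consider
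$$F(x,\nabla u,D^2u)=f(x)\quad\text{in }\Omega .$$
The operator $F(x,p,M)$ is continuous for $x\in\Omega$, $p\neq0$ and $M$ symmetric. For some $\alpha>-1$ and $0<a\le A$ it satisfies:

- **(H1)** $F(x,\tau p,\mu M)=|\tau|^\alpha\mu\,F(x,p,M)$ for $\tau\ne0$ and $\mu>0$.
- **(H2)** $a|p|^\alpha\operatorname{tr}X\le F(x,p,M+X)-F(x,p,M)\le A|p|^\alpha\operatorname{tr}X$ for $X\ge0$.

We use only the following property of a solution.

- **(V)** If $\varphi$ is $C^2$ near $x\in\Omega$, $\nabla\varphi(x)\neq0$, and $u-\varphi$ has a local maximum at $x$, then $F(x,\nabla\varphi(x),D^2\varphi(x))\ge f(x)$. At a local minimum the reverse inequality holds.

Every viscosity solution in the sense of [BD, Definition 2.1] satisfies (V), because (V) is vacuous at points near which $u$ is constant. For $\alpha\ge0$, viscosity solutions in the usual sense also satisfy (V).

Write $\Phi(p)=|p|^\alpha p$, with $\Phi(0)=0$, for numbers and for vectors. Put
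$$K=\frac{1+\alpha}{a}\,\|f\|_\infty,\qquad \gamma=\frac{(1+\alpha)(N-1)A}{a}.$$

**Theorem 1.** *Assume (H1) and (H2). Let $f\in C(\Omega)$ be bounded, and let $u\in C(\Omega)$ be radial and satisfy (V). Then:*

*(a) $u\in C^1(\Omega)$, and $u$ is $C^2$ on $\{\nabla u\ne0\}$.*

*(b) $|\nabla u|^\alpha\nabla u$ is Lipschitz on $\Omega$, with some constant $L$. In a ball one can take $L=(1+\gamma)K$.*

*(c) If $\alpha\ge0$, then $u\in C^{1,\frac1{1+\alpha}}(\overline\Omega)$, and*
$$|\nabla u(x)-\nabla u(\tilde x)|\le 2\,\big(L|x-\tilde x|\big)^{\frac1{1+\alpha}}\qquad(x,\tilde x\in\Omega).$$

If $f$ is continuous but unbounded, the theorem applies on every smaller concentric ball or annulus.

### Previous results

Birindelli and Demengel [BD] treat $\alpha\ge0$. Besides (H1) and (H2), they assume that $F$ is rotation invariant and satisfies a Hölder condition in $p$. They prove that radial solutions are $C^1$ (Theorem 3.6). If $N\le3$, or $F$ is convex or concave in $M$, they prove that radial solutions are $C^{1,1/(1+\alpha)}$, and $C^2$ where $u'\neq0$ (Theorem 4.1). Their example $u=r^{(2+\alpha)/(1+\alpha)}$ shows that the exponent is optimal.

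Their proof starts from a comparison principle and a Lipschitz estimate for viscosity solutions. It obtains $C^1$ regularity by a case analysis of the four Dini derivatives, with a barrier for each case. It then invokes regularity theorems of Evans, Caffarelli and Nadirashvili–Vlăduţ, and finally integrates differential inequalities according to the sign of $u''$.

Without radial symmetry, Imbert and Silvestre [IS] proved $C^{1,\beta}$ regularity for $|\nabla u|^\alpha F(D^2u)=f$. Araújo, Ricarte and Teixeira [ART, Corollary 3.2] reached $\beta=1/(1+\alpha)$ for concave $F$, and applied this to radial singularities for the $p$-Laplacian and the $\infty$-Laplacian. See [KL] for a recent extension to $L^p$ data. These proofs use compactness, an iteration over scales, and uniformly elliptic regularity theory.

ODE methods are also well established for radial problems. Esteban, Felmer and Quaas [EFQ] develop them for $\alpha=0$, where radial solutions are known to be classical (see also [BDL]). Demengel [D] and Ndaw [Nd] construct radial solutions for $\alpha\neq0$. The construction in [Nd] needs a separate fixed point argument at critical points, and for that purpose assumes an operator of Pucci type.

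### What is new

Theorem 1 contains both theorems of [BD]. It drops the assumptions of convexity or low dimension, of rotation invariance, and of Hölder continuity in $p$.

The main contribution is the proof. In the unknown $\Phi(u')$, the radial equation is a first order ODE whose right side is globally Lipschitz in that unknown. We use this ODE *before knowing any regularity of $u$*. Through the ends of a short chord of the graph of $u$, with slope bounded away from zero, we shoot a classical solution. Property (V) then forces $u$ to equal it.

This one argument (Lemma 2) replaces the comparison principle, the Lipschitz estimate, the analysis of Dini derivatives, and all elliptic regularity theory. Section 3, which is not needed for Theorem 1, shows that $|\nabla u|^\alpha\nabla u$ is in fact $C^1$ for viscosity solutions.

We keep two ideas from [BD]: the one-sided bound on the derivative of $|u'|^{1+\alpha}$ (their Lemma 4.3), and the use of a test function to exclude a cone at the origin (their Lemma 3.4). Shooting, and perturbing an equation to get a strict inequality, are classical devices.

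## 2. Proof of Theorem 1

The only result we quote is the Picard–Lindelöf theorem, in the following form [T, Chapter 2]. Let $G(r,z)$ be continuous on $I\times\mathbb R$ and globally Lipschitz in $z$, uniformly for $r$ in compact subsets of $I$. Then, for $s\in I$, the problem
$$z'=G(r,z)+\varepsilon,\qquad z(s)=c$$
has a unique solution, defined on all of $I$. It depends continuously on $(c,\varepsilon)\in\mathbb R^2$, uniformly on compact subsets of $I$.

### Step 1. The ODE

Fix a unit vector $e$, and let $P=e\otimes e$ and $Q=\mathrm{Id}-P$. For $r\geq 0$ with $re\in\Omega$, and $y,q\in\mathbb R$, set
$$H(r,y,q)=F\Big(re,\;e,\;\frac{q}{1+\alpha}P+yQ\Big)-f(re).$$
By (H2), the difference quotients of $H$ in $q$ are at least $a/(1+\alpha)$, and those in $y$ lie in $[0,(N-1)A]$. Hence $H(r,y,\cdot)$ has a unique zero $g(r,y)$. Moreover, $H(r,y,q)$ has the sign of $q-g(r,y)$, and
$$|q-g(r,y)|\le\frac{1+\alpha}{a}\,|H(r,y,q)|. \tag{1}$$
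Taking $q=g(\tilde r,\tilde y)$ shows that $g$ is continuous, and that it is nonincreasing and $\gamma$-Lipschitz in $y$. By (H1), $F(x,p,0)=0$, so taking $y=q=0$ gives $|g(r,0)|\le K$.

The Picard–Lindelöf theorem therefore applies to
$$z'=g(r,z/r). \tag{E}$$
By the Lipschitz bound and the monotonicity of $g$, every solution of (E) satisfies
$$|z'|\le K+\gamma\,\frac{|z|}{r},\qquad\text{and}\qquad |z|'\le K\ \text{ where } z\neq0. \tag{2}$$
On an interval $[s,t]\subset I$ with $\gamma(t-s)\le s/2$, the first inequality bounds the oscillation of $z$ by $K(t-s)+\frac12\max|z|$. On such an interval, therefore,
$$\min_{[s,t]}|z|\ \ge\ \tfrac12\max_{[s,t]}|z|-K(t-s). \tag{3}$$

To relate (E) to $u$, let $v$ be $C^2$ near $r\in I$ with $v'(r)\ne0$, and put $z=\Phi(v')$. At the point $re$, the function $\varphi(x)=v(|x|)$ has gradient $v'e$ and Hessian $v''P+(v'/r)Q$. Since $z'=(1+\alpha)|v'|^\alpha v''$, (H1) gives
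$$F(re,\nabla\varphi,D^2\varphi)-f(re)=H(r,z/r,z').$$
So (V) implies
$$z'(r)-g\big(r,z(r)/r\big)\ \begin{cases}\ge0&\text{if $u-v$ has a local maximum at $r$,}\\ \le 0&\text{if $u-v$ has a local minimum at $r$.}\end{cases} \tag{4}$$

### Step 2. Shooting

**Lemma 2.** *Let $\rho\in I$. Either $u'(\rho)$ exists and equals $0$, or there is a neighbourhood of $\rho$ on which $u$ is $C^2$, $u'\neq0$, and $\Phi(u')$ solves (E).*

*Proof.* Suppose the first alternative fails. Then, for some $m>0$, there are arbitrarily short intervals $[s,t]\subset I$ with $\rho$ as an endpoint and
$$|u(t)-u(s)|>m(t-s).$$
By continuity of $u$ we may move that endpoint slightly, so that $s<\rho<t$. Fix such an interval, short enough that $\gamma(t-s)\le s/2$ and $2K(t-s)<m^{1+\alpha}$.

Define $z_{c,\varepsilon}$ and $v_{c,\varepsilon}$ on $[s,t]$ by
$$z_{c,\varepsilon}'=g(r,z_{c,\varepsilon}/r)+\varepsilon,\qquad z_{c,\varepsilon}(s)=c,\qquad v_{c,\varepsilon}(r)=u(s)+\int_s^r\Phi^{-1}(z_{c,\varepsilon}).$$
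By (3), $z_{c,0}\to\pm\infty$ uniformly as $c\to\pm\infty$. The intermediate value theorem thus gives a $c$ with $v_{c,0}(t)=u(t)$. Fix this $c$ and write $z_\varepsilon$, $v_\varepsilon$. Then $v_0=u$ at both $s$ and $t$.

By the mean value theorem, $\max|z_0|>m^{1+\alpha}$. Hence (3) shows that $z_0$ has no zero on $[s,t]$. As $\varepsilon\to0$, we have $z_\varepsilon\to z_0$ and $v_\varepsilon\to v_0$ uniformly. So for small $|\varepsilon|$, the function $v_\varepsilon$ is $C^2$ with $v_\varepsilon'\ne0$, and may be used in (4).

If $u>v_0$ somewhere, then for small $\varepsilon<0$ the maximum of $u-v_\varepsilon$ over $[s,t]$ is attained at an interior point. There (4) gives $\varepsilon\ge0$, a contradiction. If $u<v_0$ somewhere, then for small $\varepsilon>0$ there is an interior minimum, and (4) gives $\varepsilon\le0$, again a contradiction. Hence $u=v_0$ on $[s,t]$. ∎

### Step 3. The function $w=\Phi(u')$ is Lipschitz

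By Lemma 2, $u$ is differentiable at every point of $I$, and the set $U=\{u'\ne0\}$ is open. On $U$, the function $u$ is $C^2$ and $w=\Phi(u')$ solves (E).

Let $(s,t)$ be a component of $U$. There $w$ agrees with a solution of (E) defined on all of $I$. So $u'$ has a one-sided limit at any endpoint that lies in $I$. By the mean value theorem this limit is the value of $u'$ at that endpoint, which is $0$. Thus
$$w\to0\ \text{ at each endpoint of $(s,t)$ that lies in } I. \tag{5}$$

We claim that, for some $B\ge K$,
$$|w(r)|\le Br\quad\text{on } I,\qquad\text{with } B=K \text{ in a ball.} \tag{6}$$
By (2), $|w(r)|-Kr$ is nonincreasing on each component $(s,t)$. If $s>R_0$, then (5) gives $|w(r)|\le Kr$ on that component. There remains at most one component, of the form $(R_0,t)$.

*In an annulus*, (3) shows that $w$ is bounded near $R_0$. So $|w|-Kr$ is bounded above on $(R_0,t)$, and (6) follows because $R_0>0$.

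*In a ball*, suppose that $|w(\rho)|>K\rho$ for some $\rho\in(0,t)$. Then $|w|\ge|w(\rho)|-K\rho>0$ on $(0,\rho)$, and $w$ has a constant sign $\sigma=\pm1$ there. Hence, for some $m>0$,
$$\sigma\,\big(u(x)-u(0)\big)\ge2m|x|\qquad(|x|<\rho).$$
For any $k>0$, let $\varphi(x)=\sigma\,(m\,e\cdot x+k|x|^2)$. At the origin, $u-\varphi$ has a local minimum if $\sigma=1$ and a local maximum if $\sigma=-1$. By (V) and (H2),
$$\sigma f(0)\ \ge\ \sigma F(0,\sigma me,2\sigma k\,\mathrm{Id})\ \ge\ 2Na\,m^\alpha k .$$
This is false for large $k$, which proves (6).

Put $L=(1+\gamma)B$. By (2) and (6), $|w'|\le L$ on $U$. Let $r_1<r_2$ be points of $I$. If $[r_1,r_2]\subset U$, then $|w(r_1)-w(r_2)|\le L(r_2-r_1)$. Otherwise $w$ has a zero $b\in[r_1,r_2]$. Integrating from $r_i$ to the first zero in the direction of $b$, and using (5), gives $|w(r_i)|\le L|r_i-b|$. Adding these two bounds gives the same inequality. So $w$ is $L$-Lipschitz on $I$.

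### Step 4. Return to $\mathbb R^N$

The derivative $u'=\Phi^{-1}(w)$ is continuous on $I$. In a ball, (6) gives $u'(r)\to0$ as $r\to0$, so $\nabla u(0)=0$ and $\nabla u$ is continuous at the origin. With Lemma 2, this proves (a).

Let $W=\Phi(\nabla u)$, so that $W(r\xi)=w(r)\xi$ for unit vectors $\xi$. For unit vectors $\xi,\eta$ and $r,s\in I$, Step 3 gives
$$
\begin{aligned}
|W(r\xi)-W(s\eta)|^2&=\big(w(r)-w(s)\big)^2+w(r)w(s)\,|\xi-\eta|^2\\
&\le L^2\big((r-s)^2+rs\,|\xi-\eta|^2\big)=L^2|r\xi-s\eta|^2 .
\end{aligned}
$$
The centre of a ball is included by continuity. This proves (b).

Finally, for $\alpha\ge0$ and $p,q\in\mathbb R^N$,
$$\big(\Phi(p)-\Phi(q)\big)\cdot(p-q)=\tfrac12\big(|p|^\alpha+|q|^\alpha\big)|p-q|^2+\tfrac12\big(|p|^\alpha-|q|^\alpha\big)\big(|p|^2-|q|^2\big).$$
The last term is nonnegative, and $\max(|p|,|q|)\ge|p-q|/2$. This yields the standard inequality $|\Phi(p)-\Phi(q)|\ge(|p-q|/2)^{1+\alpha}$. Hence (b) implies (c), and Theorem 1 is proved. ∎

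## 3. Complements

Property (V) says nothing where $u$ is locally constant. The remaining clause in the definition of [BD] is:

- **(C)** $f=0$ on every open set on which $u$ is constant.

With this clause, the ODE also holds across critical points.

**Theorem 3.** *Under the assumptions of Theorem 1 and (C), the function $w=\Phi(u')$ solves (E) on all of $I$, and $|\nabla u|^\alpha\nabla u\in C^1(\Omega)$.*

*Proof.* Let $Z=I\setminus U$. Note that $g(r,0)=0$ if and only if $f(re)=0$.

Suppose that $\rho\in Z$ and $f(\rho e)\ne0$. The continuous function $g(r,w(r)/r)$ then has a constant sign on an open interval $J\ni\rho$. The Lipschitz function $w$ solves (E) on $U$, and $w'=0$ almost everywhere on $Z$. So $w$ is monotone on $J$. If $w$ had a second zero in $J$, then $u$ would be constant between the two zeros, and (C) and continuity would give $f(\rho e)=0$. Thus such points $\rho$ are isolated in $Z$, and there are at most countably many.

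At all other points of $Z$ we have $g(r,w/r)=0$. Therefore $w'=g(r,w/r)$ almost everywhere on $I$. The right side is continuous, so $w\in C^1(I)$ and (E) holds everywhere.

It remains to treat the centre of a ball. Since $g(0,\cdot)$ is continuous and nonincreasing, there is a unique $\lambda$ with $g(0,\lambda)=\lambda$. Put $h=w-\lambda r$, so that $h(0+)=0$ and $h'=g(r,\lambda+h/r)-\lambda$. The monotonicity of $g$ gives $|h|'\le|g(r,\lambda)-\lambda|$ almost everywhere, and this bound tends to $0$ with $r$. Hence $h=o(r)$. Consequently $w/r\to\lambda$ and $w'=g(r,w/r)\to\lambda$. So $W(x)=\lambda x+o(|x|)$, and
$$DW(r\xi)=w'\,\xi\otimes\xi+\frac wr\,(\mathrm{Id}-\xi\otimes\xi)\longrightarrow\lambda\,\mathrm{Id}\qquad(r\to0).$$
Thus $W\in C^1(\Omega)$. ∎

**Sharpness.** In Theorem 3, suppose that $u'(\rho)=0$ and $f(\rho e)\neq0$. Then $w'(\rho)\ne0$, where $w'(0)$ means $\lambda$. Hence $|u'(r)|\sim c\,|r-\rho|^{1/(1+\alpha)}$ as $r\to\rho$, with $c>0$. The exponent in Theorem 1(c) is therefore exact at every such critical point.

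**Hölder continuity of $u''$.** Proposition 4.2 of [BD] also states $C^{2,\beta}$ regularity near noncritical points. This requires Hölder data: for $F=|p|^\alpha\operatorname{tr}M$, the conclusion forces $f$ to be Hölder continuous there. Suppose that $f$ and $F(\cdot,e,M)$ are locally $\beta$-Hölder, uniformly for bounded $M$, where $0<\beta\le1$. Then (1) shows that $g$ is locally $\beta$-Hölder. On $U$ we have
$$u''=\frac{g(r,w/r)}{(1+\alpha)\,|u'|^\alpha},$$
so $u\in C^{2,\beta}_{\rm loc}(\{\nabla u\ne0\})$, again in every dimension and without convexity.
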